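\documentclass[final]{siamltex}
\usepackage{amssymb}
\usepackage{amsmath}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\Sch{\mathcal{S}}
\def\Mod{\mathcal{M}}
\def\Per{\mathcal{P}}
\def\Ind{\mathcal{I}}
\def\ee{\mathrm{e}}
\def\vol{\operatorname{vol}}
\def\tr{\operatorname{tr}}
\def\Pf{\operatorname{Pf}}
\def\ran{\operatorname{ran}}
\def\tn#1{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Wilson bases for non-symplectic time-frequency lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prompted by a question of Kutyniok and Strohmer, we ask which lattices in
$\RR^{2d}$ carry well-localized orthonormal Wilson bases. We show that every
lattice does, in every dimension and for every volume, if finitely many
Schwartz windows are allowed. Each basis function is a sum of at most four
Gabor atoms, which are matched by a reflection and by dilations. We then prove
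that the classical matching by a finite symmetry group, or any other balanced
matching, imposes an arithmetic condition: modulo $\QQ$, the values of the
symplectic form on the lattice span a rational vector space of dimension at
most $d(d-1)$. For $d\ge2$ this excludes almost every lattice of any given
volume. The bound is attained by single-window bases on lattices of volume
$2^{-d}$. For $d\le2$ we determine all lattices which carry a well-localized
balanced Wilson basis.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{WILSON BASES FOR NON-SYMPLECTIC LATTICES}{WILSON BASES FOR NON-SYMPLECTIC LATTICES}

\section{Introduction}\label{s:intro}

The Balian--Low theorem prevents the time-frequency shifts of a
well-localized window along a lattice from being an orthonormal basis
\cite{Gro01}. Wilson bases avoid this obstruction by adding two atoms with
opposite frequencies. Daubechies, Jaffard, and Journ\'e \cite{DJJ91}
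constructed such bases on the lattice $\frac12\ZZ\times\ZZ$, with windows which
decay exponentially in time and frequency.

In multicarrier transmission and filter bank design one wants to choose the
lattice freely. With this aim Kutyniok and Strohmer \cite{KS05} carried the
construction over to general planar lattices of volume $\frac12$; see also
\cite{Woj08}. Their method uses the fact that planar lattices of equal volume
differ by a symplectic map. In $\RR^{2d}$ this is no longer so. Up to
symplectic maps, a lattice is described by the Gram matrix of the symplectic
form, which has $d(2d-1)$ free entries; cf.~\cite{GL24}. Kutyniok and Strohmer
therefore posed the problem of extending their results to non-symplectic
lattices for $d>1$.

Since then, Bownik, Jakobsen, Lemvig, and Okoudjou \cite{BJLO17} have obtained
non-separable Wilson bases from tight Gabor frames of redundancy $2^k$,
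$k\le d$. For other redundancies in dimension one, Wojdy{\l}{\l}o \cite{Woj11}
and Bhimani and Okoudjou \cite{BO18} constructed tight Wilson frames. In all
constructions of orthonormal Wilson bases known to us, the symplectic form
takes only rational values on the lattice. By contrast, the lattices which
admit a Gabor \emph{frame} with a Schwartz window have now been classified
\cite{ETV24,DLT26,CP26}.

We show that the answer to the problem depends on how the atoms are matched.
We work with a class of Wilson systems (Definition~\ref{d:wilson}) which allows
finitely many windows, affine matchings, and polynomial phase factors. It
contains the bases of \cite{DJJ91,KS05,BJLO17}. Within this class,
\emph{every} lattice in $\RR^{2d}$ carries an orthonormal Wilson basis with
Schwartz windows (Theorem~\ref{t:all}). Its elements have at most three peaks
in the time-frequency plane, whatever the dimension, and it is an
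unconditional basis for the modulation spaces.

In this basis, atoms are matched with atoms that lie farther from the origin by
a fixed factor. In the classical bases, matched atoms lie on a common sphere,
and such bases are examples of what we call \emph{balanced} systems. Our second
result is a Balian--Low type theorem for balanced Wilson bases
(Theorem~\ref{t:no}). For $d\ge2$, almost every lattice of any given volume
carries no such basis with windows in Feichtinger's algebra. More precisely,
the lattices which do carry one depend on at most $d(d-1)$ real parameters, up
to symplectic maps. This number is sharp (Theorem~\ref{t:tri}). For $d\le2$ we
obtain a complete classification (Theorem~\ref{t:low}).

Several ideas in the proofs are borrowed. The folding in Section~\ref{s:gen}
is a variant of local trigonometric folding and smooth periodization
\cite{CM91,Wic93}. The dilations implement an Eilenberg swindle, of the kind
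Block and Weinberger \cite{BW92} used on non-amenable spaces. In
Section~\ref{s:bal} we use Landau's trace argument \cite{Lan67} and a small
deformation of the lattice, as in \cite{FK04}. The direction of the
deformation is given by a $\QQ$-linear functional on $\RR$, a device which
goes back to Dehn's work on dissections \cite{Deh03}.

\subsection{Notation}\label{ss:not}

Our reference for time-frequency analysis is \cite{Gro01}. We write
$\ee(x)=e^{2\pi ix}$. For $z=(x,\xi)$ and $z'=(x',\xi')$ in $\RR^{2d}$ let
\[
\rho(z)g(t)=\ee(\xi\cdot t-\tfrac12x\cdot\xi)\,g(t-x),\qquad
\sigma(z,z')=\xi\cdot x'-x\cdot\xi'=z^T\mathcal{J}z'.
\]
Then
\begin{equation}\label{e:ccr}
\rho(z)\rho(z')=\ee(\tfrac12\sigma(z,z'))\,\rho(z+z').
\end{equation}
A lattice $\Lambda=L\ZZ^{2d}$ has volume $|\det L|$ and \emph{Gram matrix}
$\theta=L^T\mathcal{J}L$. It is called \emph{symplectic} if it is a multiple of
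a symplectic image of $\ZZ^{2d}$. In that case all entries of $\theta$ are
integer multiples of one number.

\begin{definition}\label{d:wilson}
A \emph{Wilson family} for $\Lambda=L\ZZ^{2d}$ is a system
\begin{equation}\label{e:fam}
\psi_k=\sum_{j\in J}\ee(q_j(k))\,\rho(LA_jk)g_j,\qquad k\in I.
\end{equation}
Here $J$ is finite, $I$ is any subset of $\ZZ^{2d}$, the
$A_j:\ZZ^{2d}\to\ZZ^{2d}$ are injective affine maps, the $q_j$ are real
polynomials, and the \emph{windows} $g_j$ lie in $L^2(\RR^d)$. The summands are
the \emph{atoms} of $\psi_k$, and the points $A_jk$ are its \emph{positions}.
A \emph{Wilson system} is a finite union of Wilson families. It is a
\emph{Wilson basis} if it is an orthonormal basis for $L^2(\RR^d)$.
\end{definition}

Constant factors are absorbed in the windows. For example, by \cite{DJJ91}
there is $g\in\Sch(\RR)$ such that the two families
\begin{equation}\label{e:djj}
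\begin{aligned}
\psi_{m,0}(t)&=g(t-\tfrac m2),&& m\in2\ZZ,\\
\psi_{m,n}(t)&=\tfrac1{\sqrt2}\big(\ee(nt)+(-1)^{m+n}\ee(-nt)\big)g(t-\tfrac m2),
&& m\in\ZZ,\ n\ge1,
\end{aligned}
\end{equation}
form a Wilson basis for $\frac12\ZZ\times\ZZ$.

For a symplectic matrix $M$ there is a unitary metaplectic operator $\mu$ with
$\mu\rho(z)\mu^{-1}=\rho(Mz)$. It maps Wilson bases for $\Lambda$ to Wilson
bases for $M\Lambda$ with the same $A_j$, $q_j$, and $I$. It preserves the
Schwartz class $\Sch$ and the modulation spaces $M^p_s$ with weight
$(1+|z|)^s$, in particular Feichtinger's algebra $M^1$. We may therefore
replace a lattice by any lattice with the same Gram matrix.

Let $\varphi$ be the normalized Gaussian and $Vf(z)=\ip{f}{\rho(z)\varphi}$, so
that $V$ is an isometry into $L^2(\RR^{2d})$. We use the following facts from
\cite[Chapters~11 and~12]{Gro01}. A function $f$ lies in $\Sch$ if and only if
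all moments of $|Vf|$ are finite. For a Schwartz window and any lattice, Gabor
analysis $M^p_s\to\ell^p_s$ and synthesis $\ell^p_s\to M^p_s$ are bounded. For
$g,g'\in M^1$, the function $z\mapsto\ip{\rho(z)g}{g'}$ is continuous, and its
suprema over the unit cubes are summable.

We also need two further known results. The first is the duality principle for
tight frames \cite[Corollary~4.5]{GK18}. The second is Weyl's theorem in
several variables \cite{Wey16}, \cite[Section~3.1.2]{AB21}.

\begin{theorem}\label{t:dual}
Let $\Lambda^\circ=\{z:\sigma(z,\Lambda)\subset\ZZ\}$ and $g\neq0$. Then
$\{\rho(\lambda)g\}_{\lambda\in\Lambda}$ is a tight frame for $L^2(\RR^d)$ if
and only if $\{\rho(\lambda)g\}_{\lambda\in\Lambda^\circ}$ is an orthogonal
system.
\end{theorem}

\begin{theorem}\label{t:weyl}
Let $P_1,\dots,P_u$ be real polynomials on $\ZZ^n$ such that every non-trivial
integer combination of them has an irrational non-constant coefficient. Then
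$(P_1,\dots,P_u)$ is equidistributed in $(\RR/\ZZ)^u$ along large cubes,
uniformly in the location of the cube.
\end{theorem}

\section{Wilson bases for arbitrary lattices -- the general case}\label{s:gen}

We first cut $L^2(\RR^d)$ into copies of one model space, by folding along one
lattice direction. A tight frame of the model space is then completed to an
orthonormal system by borrowing vectors from copies that lie farther out.

We begin with some estimates. For a function $a\ge0$ on $\RR^{2d}$ put
$\|a\|_N=\int(1+|z|)^Na(z)\,dz$. Since
$(1+|z_1+\dots+z_j|)^N\le j^{N-1}\sum_i(1+|z_i|)^N$ for $N\ge1$, we have
\begin{equation}\label{e:conv}
\|a^{*j}\|_N\le j^N\|a\|_N\|a\|_0^{j-1}.
\end{equation}
The same holds for sequences on a discrete subgroup.

\begin{lemma}\label{l:low}
Let $\Delta$ be a discrete subgroup of $\RR^{2d}$ and $h_0\in\Sch$ with
$\|h_0\|=1$. For every large integer $N$ there is
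$h=\sum_{\gamma\in N\Delta}c_\gamma\rho(\gamma)h_0\in\Sch$ such that
$\{\rho(\gamma)h\}_{\gamma\in N\Delta}$ is orthonormal.
\end{lemma}

\begin{proof}
Let $D:\ell^2(N\Delta)\to L^2$ be the synthesis operator of $h_0$ and
$G=D^*D$. The entries of $G-1$ are bounded by $a(\gamma-\gamma')$, where $a$
decreases rapidly and $\|a\|_0<1$ for large $N$. By \eqref{e:conv} and the
binomial series, $G^{-1/2}\delta_0$ decreases rapidly. Hence
$h=DG^{-1/2}\delta_0$ lies in $\Sch$. The unitaries
$U_\gamma\delta_{\gamma'}=\ee(\frac12\sigma(\gamma,\gamma'))\delta_{\gamma+\gamma'}$
satisfy $DU_\gamma=\rho(\gamma)D$, so they commute with $G$. Thus
$\rho(\gamma)h=DG^{-1/2}\delta_\gamma$, and $DG^{-1/2}$ is an isometry.
\end{proof}

Every lattice admits a linear functional which maps it onto $\ZZ$, and the
symplectic group acts transitively on non-zero functionals. So we may assume
for the rest of this section that
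\begin{equation}\label{e:normal}
\Lambda=\Gamma\oplus\ZZ\lambda_0,\qquad x_1(\Gamma)=\{0\},\qquad x_1(\lambda_0)=1,
\end{equation}
where $x_1$ is the first time coordinate. We identify a function of $t_1$ with
the corresponding multiplication operator, and we say that $f$ \emph{lives on}
$E\subset\RR$ if $f(t)=0$ for $t_1\notin E$. The operators $\rho(\gamma)$,
$\gamma\in\Gamma$, commute with functions of $t_1$. The operator
$\tau=\rho(\lambda_0)$ shifts $t_1$ by one, and
\begin{equation}\label{e:tau}
\tau^m\rho(\gamma)=\ee(m\sigma(\lambda_0,\gamma))\,\rho(\gamma)\tau^m
=\ee(\tfrac m2\sigma(\lambda_0,\gamma))\,\rho(\gamma+m\lambda_0).
\end{equation}
For $u,v\in\Sch$ put
\[
R_{u,v}f=\sum_{\gamma\in\Gamma}\ip{f}{\rho(\gamma)u}\,\rho(\gamma)v,
\qquad R_u=R_{u,u}.
\]
By \eqref{e:ccr} these operators commute with $\rho(\Gamma)$.

Let $\mathcal{A}$ be the set of operators $T$ with $|V(Tf)|\le a*|Vf|$ for all
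$f$, for some $a\ge0$ with all $\|a\|_N$ finite. Let $\tn{T}$ be the infimum of
$\|a\|_0$ over all such $a$. Then $\mathcal{A}$ is an algebra of operators
which preserve $\Sch$, and $\tn{\cdot}$ is submultiplicative and dominates the
operator norm. By \eqref{e:conv}, if $\tn{T}<1$, then every series
$\sum_{j\ge1}c_jT^j$ with bounded coefficients lies in $\mathcal{A}$.

Put $\|u\|_{(N)}=\sup_z(1+|z|)^N|Vu(z)|$, a continuous seminorm on $\Sch$. For
$N>2d$ we have
$\sum_{\gamma}(1+|z-\gamma|)^{-N}(1+|z'-\gamma|)^{-N}\le C_N(1+|z-z'|)^{-N}$.
Together with $|\ip{f}{\rho(\gamma)u}|\le\int|Vf(z)||Vu(z-\gamma)|\,dz$, this
shows that $R_{u,v}\in\mathcal{A}$, with
\begin{equation}\label{e:env}
a(z)=\inf_{N>2d}C_N\|u\|_{(N)}\|v\|_{(N)}(1+|z|)^{-N}.
\end{equation}

\begin{lemma}\label{l:frame}
For every real $b\in C_c^\infty(\RR)$ there are finitely many $k_l\in\Sch$,
living on the support of $b$, such that $\sum_lR_{k_l}=b^2$.
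\end{lemma}

\begin{proof}
Lemma~\ref{l:low} with $\Delta=\Lambda^\circ$ and Theorem~\ref{t:dual} give a
tight frame with a Schwartz window on $N^{-1}\Lambda$. Splitting it into
cosets and normalizing, we obtain finitely many $\phi_i\in\Sch$ such that
$\{\rho(\lambda)\phi_i\}_{\lambda\in\Lambda,i}$ is a Parseval frame. Choose a
real $\tilde b\in C_c^\infty(\RR)$ with $\tilde bb=b$, and put
$\eta_{m,i}=\tilde b\,\tau^m\phi_i$. Then
$\sum_{m\in\ZZ}\sum_iR_{\eta_{m,i}}=\tilde b^2$. Write this as
\[
\tilde b^2=S+E,\qquad S=\sum_{|m|\le M}\sum_iR_{\eta_{m,i}}.
\]
Every Schwartz seminorm of $\eta_{m,i}$ decays faster than any power of $|m|$.
By \eqref{e:env}, therefore, $S,E\in\mathcal{A}$, the norm $\tn{S}$ is bounded
in $M$, and $\tn{E}\to0$ as $M\to\infty$. For large $M$ the self-adjoint
operator $Z=(1-E)^{-1}E(1-E)^{-1}$ lies in $\mathcal{A}$, and $\tn{SZ}<1$.

Since $bS=b(1-E)$, we have $b=bS(1-E)^{-1}$. Hence
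\[
b^2=bSb+bEb=b(S+SZS)b=BSB^*,\qquad B=b\,(1+SZ)^{1/2}.
\]
The root is defined by the binomial series, and the last equality uses
$S(1+ZS)^{1/2}=(1+SZ)^{1/2}S$. The operator $B$ preserves $\Sch$ and commutes
with $\rho(\Gamma)$, so $BR_\eta B^*=R_{B\eta}$. The functions $B\eta_{m,i}$
with $|m|\le M$ have the required properties.
\end{proof}

Next we describe the folding. Let $\varepsilon=\frac1{10}$. Choose smooth
$c,s:\RR\to[0,1]$ with $c^2+s^2=1$, $c=1$ on $(-\infty,-\varepsilon]$, and
$c=0$ on $[\varepsilon,\infty)$. Put $\beta(t_1)=s(t_1)c(t_1-1)$.

\begin{definition}
The \emph{model space} $\Mod$ is the Hilbert space of functions $F$ on $\RR^d$
with $\tau^2F=-F$ and $\|F\|^2=\int_{0<t_1<2}|F|^2<\infty$. For $m\ge0$ and
$F\in\Mod$ we set
\[
J_mF=\tau^m(\beta F)-i\,\tau^{-m-1}(\beta\,\tau^{-1}F).
\]
\end{definition}

\begin{lemma}\label{l:fold}
The $J_m$ are isometries, and $L^2(\RR^d)=\bigoplus_{m\ge0}J_m\Mod$.
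\end{lemma}

\begin{proof}
Let $u,v$ be the restrictions of $F,\tau^{-1}F$ to $|t_1|<\varepsilon$, and let
$u',v'$ be their restrictions to $\varepsilon<t_1<1-\varepsilon$. The map
$F\mapsto(u,v,u',v')$ is unitary onto the sum of the four $L^2$ spaces. We
have $\beta F=su+u'+\tau(cv)$ and $\beta\tau^{-1}F=sv+v'-\tau(cu)$. Hence
\[
J_mF=\big[\tau^m(su)+i\tau^{-m}(cu)\big]
+\big[\tau^{m+1}(cv)-i\tau^{-m-1}(sv)\big]+\tau^mu'-i\tau^{-m-1}v'.
\]
Now consider $\sum_{m\ge0}J_mF_m$. Each slab
$n+\varepsilon<t_1<n+1-\varepsilon$, $n\in\ZZ$, receives exactly one of the
pieces $u'_m,v'_m$. The slab $|t_1|<\varepsilon$ receives $(s+ic)u_0$, and
$|s+ic|=1$. For $m\ge1$, the slabs $|t_1-m|<\varepsilon$ and
$|t_1+m|<\varepsilon$ receive
\[
\tau^m(su_m+cv_{m-1})\quad\mbox{and}\quad i\tau^{-m}(cu_m-sv_{m-1}),
\]
which is a unitary function of $(u_m,v_{m-1})$. Thus
$(F_m)\mapsto\sum J_mF_m$ is unitary.
\end{proof}

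We can now prove the first main result.

\begin{theorem}\label{t:all}
Every lattice $\Lambda\subset\RR^{2d}$ carries a Wilson basis with windows in
$\Sch(\RR^d)$ and quadratic phases $q_j$, in which each function has at most
four atoms and at most three distinct positions. This basis is an
unconditional basis for $M^p_s(\RR^d)$ for all $1\le p<\infty$ and $s\in\RR$.
\end{theorem}

\begin{proof}
Assume \eqref{e:normal}. A Wilson basis for a sublattice is one for $\Lambda$,
so we may replace $\Gamma$ by $N\Gamma$. By Lemma~\ref{l:low} there is then an
$h\in\Sch$, living on $(\varepsilon,\frac12-\varepsilon)$, such that
$\{\rho(\gamma)h\}_{\gamma\in\Gamma}$ is orthonormal. Thus $R_h$ is an
orthogonal projection.

{\em Step 1: a frame in the model space.} For $f\in L^2$ living on a bounded
interval put $\Per f=\sum_{\nu\in\ZZ}(-1)^\nu\tau^{2\nu}f\in\Mod$. Then
\begin{equation}\label{e:unfold}
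\ip{F}{\Per f}_{\Mod}=\int_{\RR^d}F\bar f,\qquad F\in\Mod.
\end{equation}
The vectors $\Per\rho(\gamma)h$ are orthonormal. Let $\Mod_0$ be their closed
span and $\Mod_1=\Mod_0^\perp$.

Put $b_r(t_1)=s(t_1-\frac r2)\,c(t_1-\frac{r+1}2)$. Then
$\sum_{r\in\ZZ}b_r^2=1$ and $b_0h=h$. Apply Lemma~\ref{l:frame} to
$b_0,b_1,b_2,b_3$, and replace each window $k$ obtained for $b_0$ by
$(1-R_h)k$. Since $(1-R_h)b_0^2(1-R_h)=b_0^2-R_h$, we obtain
$k_1,\dots,k_n\in\Sch$ with
\[
\sum_{l=1}^nR_{k_l}=b_0^2+b_1^2+b_2^2+b_3^2-R_h.
\]
Each $k_l$ lives on one of the intervals
$[\frac r2-\varepsilon,\frac{r+1}2+\varepsilon]$, $0\le r\le3$. Put
$f_{\gamma,l}=\Per\rho(\gamma)k_l$. By \eqref{e:unfold},
\[
\sum_{\gamma,l}|\ip{F}{f_{\gamma,l}}|^2
=\|F\|^2-\sum_\gamma|\ip{F}{\Per\rho(\gamma)h}|^2,\qquad F\in\Mod.
\]
So the $f_{\gamma,l}$ lie in $\Mod_1$ and form a Parseval frame for it. Their
analysis operator $C:\Mod_1\to\mathcal{H}=\ell^2(\Gamma\times\{1,\dots,n\})$ is
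an isometry, and $P=CC^*$ is the projection onto its range.

{\em Step 2: the basis.} Put $h_l=\tau^{l-1}h$. For $j\ge1$ define
$S_j:\mathcal{H}\to L^2(\RR^d)$ by
\[
S_j\delta_{\gamma,l}=\tau^{n(j-1)}\rho(\gamma)h_l .
\]
We have $J_m\Per\rho(\gamma)h=\tau^m\rho(\gamma)h$. By \eqref{e:tau}, the
vectors $S_j\delta_{\gamma,l}$ run through these vectors exactly once, up to
unimodular factors. Hence the $S_j$ are isometries, and Lemma~\ref{l:fold}
gives
\begin{equation}\label{e:dec}
L^2(\RR^d)=\bigoplus_{m\ge0}J_m\Mod_1\ \oplus\ \bigoplus_{j\ge1}S_j\ran P
\ \oplus\ \bigoplus_{j\ge1}S_j\ker P .
\end{equation}
Define
\begin{equation}\label{e:swindle}
U_m=J_mC^*+S_{2m+1}(1-P),\quad m\ge0,\qquad
U'_j=S_jP+S_{2j}(1-P),\quad j\ge1 .
\end{equation}
These operators are isometries of $\mathcal{H}$ onto
$J_m\Mod_1\oplus S_{2m+1}\ker P$ and $S_j\ran P\oplus S_{2j}\ker P$,
respectively. Every summand of \eqref{e:dec} occurs exactly once. Therefore
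the vectors $U_m\delta_{\gamma,l}$ and $U'_j\delta_{\gamma,l}$ form an
orthonormal basis for $L^2(\RR^d)$.

{\em Step 3: the atoms.} Write $\zeta(\gamma)=\ee(\sigma(\lambda_0,\gamma))$.
The functions $\beta$ and $k_l$ live on intervals of lengths $1.2$ and $0.7$,
whose sum is less than $2$. So only one term of the series $\Per$ contributes
to $\beta f_{\gamma,l}$, and only one to $\beta\tau^{-1}f_{\gamma,l}$. By
\eqref{e:tau},
\[
J_mC^*\delta_{\gamma,l}=J_mf_{\gamma,l}
=\zeta(\gamma)^{\mu_l}\tau^m\rho(\gamma)u_l
+\zeta(\gamma)^{\mu'_l}\tau^{-m-1}\rho(\gamma)u'_l ,
\]
where $\mu_l,\mu'_l\in\ZZ$ and $u_l,u'_l\in\Sch$ depend only on $l$.

Next, let $R=\sum_{l'}R_{k_{l'},h_{l'}}$. The entries of $P\delta_{\gamma,l}$
are the numbers $\ip{f_{\gamma,l}}{f_{\gamma',l'}}$, so \eqref{e:unfold} gives
\[
S_1P\delta_{\gamma,l}=\sum_\nu(-1)^\nu R\,\tau^{2\nu}\rho(\gamma)k_l
=\sum_\nu(-1)^\nu\zeta(\gamma)^{2\nu}\rho(\gamma)R\,\tau^{2\nu}k_l .
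\]
The operator $R$ annihilates functions living outside
$[-\varepsilon,2+\varepsilon]$. Thus only $\nu=0$ and at most one other value
$\nu_l$ contribute. There are therefore $v_l,v'_l\in\Sch$ with
\begin{align*}
S_jP\delta_{\gamma,l}&=\tau^{n(j-1)}\rho(\gamma)
\big(v_l+\zeta(\gamma)^{2\nu_l}v'_l\big),\\
S_j(1-P)\delta_{\gamma,l}&=\tau^{n(j-1)}\rho(\gamma)
\big(h_l-v_l-\zeta(\gamma)^{2\nu_l}v'_l\big).
\end{align*}
By \eqref{e:tau}, for each $l$ the vectors $U_m\delta_{\gamma,l}$ form a Wilson
family indexed by $(\gamma,m)$, with quadratic phases and four atoms at the
points
\[
\gamma+m\lambda_0,\qquad\gamma-(m+1)\lambda_0,\qquad\gamma+2nm\lambda_0 .
\]
Likewise the $U'_j\delta_{\gamma,l}$ form a Wilson family with four atoms at
the points $\gamma+n(j-1)\lambda_0$ and $\gamma+n(2j-1)\lambda_0$.

{\em Step 4: modulation spaces.} In \eqref{e:fam} the weight $1+|LA_jk|$ is
comparable to $1+|k|$, and each $A_j$ is injective. Hence the analysis and
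synthesis operators of the basis are bounded between $M^p_s$ and $\ell^p_s$.
They are mutually inverse on $\Sch$ and on finite sequences, which are dense.
So they are isomorphisms, and the basis is unconditional.
\end{proof}

\section{Wilson bases for arbitrary lattices -- the balanced case}\label{s:bal}

The construction \eqref{e:swindle} relies on the doubling map $j\mapsto2j$. We
now show that for most lattices some such paradoxical matching is unavoidable.
Recall that non-empty finite sets $F_n\subset\ZZ^{2d}$ form a \emph{F{\o}lner
sequence} if $\#((F_n+v)\triangle F_n)=o(\#F_n)$ for every $v\in\ZZ^{2d}$.

\begin{definition}\label{d:bal}
A Wilson system is \emph{balanced} if there is a F{\o}lner sequence $(F_n)$
such that only $o(\#F_n)$ of its functions have positions both inside and
outside $F_n$.
\end{definition}

The balls of a norm $\|\cdot\|$ on $\RR^{2d}$ form such a sequence as soon as
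\begin{equation}\label{e:sphere}
\sup_k\big|\,\|A_jk\|-\|A_{j'}k\|\,\big|<\infty
\quad\mbox{for all $j,j'$ in the same family.}
\end{equation}
This holds whenever the atoms are matched by a finite group of affine maps, as
in \cite{DJJ91,KS05,BJLO17}.

\begin{definition}\label{d:rank}
The \emph{irrationality rank} $r(\Lambda)$ is the dimension over $\QQ$ of the
span of $\sigma(\Lambda,\Lambda)$ in $\RR/\QQ$. We let $W(\Lambda)$ be the set
of matrices $\chi(\theta)$, where $\chi:\RR\to\RR$ is $\QQ$-linear, satisfies
$\chi(1)=0$, and is applied entrywise.
\end{definition}

If $\omega_1,\dots,\omega_r$ represent a basis of this span, then
\begin{equation}\label{e:theta}
\theta=\theta_0+\omega_1\theta_1+\dots+\omega_r\theta_r
\end{equation}
with rational skew-symmetric matrices $\theta_i$, and
$\theta_1,\dots,\theta_r$ are linearly independent. The values
$\chi(\omega_i)$ can be chosen freely. So $W(\Lambda)$ is the real span of
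$\theta_1,\dots,\theta_r$ and has dimension $r(\Lambda)$.

The idea is that the cancellations which make a Wilson system orthonormal
almost survive a deformation of $\theta$ in any direction from $W(\Lambda)$.
If the system is a balanced basis, such a deformation cannot decrease the
volume. We start with the density estimate.

\begin{lemma}\label{l:dens}
Let $\{\psi_i\}_{i\in\Ind}$ be a balanced Wilson system for $L\ZZ^{2d}$, and
let $\Ind_n$ be the set of indices all of whose positions lie in $F_n$.
\begin{enumerate}
\item[\rm (i)] If the system is a Riesz sequence, then
$\limsup\#\Ind_n/\#F_n\le|\det L|$.
\item[\rm (ii)] If it is an orthonormal basis, then
$\lim\#\Ind_n/\#F_n=|\det L|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_n=L(F_n+[0,1)^{2d})$ and $T_n=V^*1_{\Omega_n}V$. Then
$0\le T_n\le1$ and $\tr T_n=|\det L|\,\#F_n$. Let $\Phi=\sum_j|Vg_j|^2$, where
the sum runs over all atoms of all families, and put
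$w(v)=\int_{L(v+[0,1)^{2d})}\Phi$. Then $w$ is summable. Each point of
$\ZZ^{2d}$ is a position of boundedly many $\psi_i$. Hence
\[
\sum_{i\in\Ind_n}\ip{(1-T_n)\psi_i}{\psi_i}
\le C\sum_vw(v)\,\#\{a\in F_n:a+v\notin F_n\}=o(\#F_n)
\]
by dominated convergence. In the same way, the sum of
$\ip{T_n\psi_i}{\psi_i}$ over all $i$ with no position in $F_n$ is $o(\#F_n)$.
Only $o(\#F_n)$ other indices remain. For an orthonormal basis we conclude
that $\tr T_n=\sum_i\ip{T_n\psi_i}{\psi_i}=\#\Ind_n+o(\#F_n)$, which is (ii).

For (i), let $A$ be a lower Riesz bound and $\Pi$ the projection onto the span
of $\{\psi_i\}_{i\in\Ind_n}$. Then
$\Pi\le A^{-1}\sum_{i\in\Ind_n}\ip{\cdot}{\psi_i}\psi_i$, and so
$\#\Ind_n=\tr\Pi T_n+\tr\Pi(1-T_n)\le\tr T_n+o(\#F_n)$.
\end{proof}

For $E\subset\ZZ^{2d}$ let
$D^*(E)=\limsup_n\sup_xn^{-2d}\#(E\cap(x+[0,n)^{2d}))$. We call $E$
\emph{negligible} if $D^*(E)=0$. Subsets of proper affine subspaces are
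negligible. So are finite unions of negligible sets and their images under
injective affine maps of $\ZZ^{2d}$. A negligible set meets any F{\o}lner
sequence in $o(\#F_n)$ points.

\begin{lemma}\label{l:exp}
Let $T(k)=\sum_la_l\,\ee(Q_l(k))$ be a finite sum with real polynomials $Q_l$.
There is an $N$ such that on each coset $\mathcal{C}$ of $N\ZZ^{2d}$ one of
the following holds.
\begin{enumerate}
\item[\rm (a)] The terms of $T$ can be divided into classes such that, on
$\mathcal{C}$, each class sums to zero and $Q_l-Q_{l'}$ is constant modulo $1$
for $l,l'$ in the same class.
\item[\rm (b)] $D^*(\{k\in\mathcal{C}:|T(k)|\le\eta\})\to0$ as $\eta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo real constants and rational polynomials, the $Q_l$ generate a free
abelian group. Let $P_1,\dots,P_u$ represent a basis. Then $Q_l$ is the sum of
$\sum_in_{li}P_i$ with $n_{li}\in\ZZ$, a constant, and a rational polynomial.
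Choose $N$ so that these rational polynomials are constant modulo $1$ on the
cosets of $N\ZZ^{2d}$. On a coset we have
$T(k)=\widetilde T(P_1(k),\dots,P_u(k))$ for a trigonometric polynomial
$\widetilde T$. If $\widetilde T=0$, grouping the terms by the vector
$(n_{li})_i$ gives (a). Otherwise the measure of $\{|\widetilde T|\le\eta\}$
tends to zero with $\eta$, and Theorem~\ref{t:weyl} on the coset gives (b).
\end{proof}

Now fix $\chi$ as in Definition~\ref{d:rank} and put $X=\theta^{-1}\chi(\theta)$.
For small real $s$ let $L_s=L(1+sX)^{1/2}$. Since
$X^T\theta=\theta X=\chi(\theta)$, the Gram matrix of $L_s$ is
$\theta+s\chi(\theta)$. We deform each family \eqref{e:fam} to
\[
\psi^s_k=\sum_{j\in J}\ee\big(q_j(k)+s\chi(q_j(k))\big)\,\rho(L_sA_jk)g_j .
\]
As $\chi(q_j(k))$ is again a polynomial in $k$, this is a Wilson family for
$L_s\ZZ^{2d}$ with the same positions.

\begin{proposition}\label{p:def}
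Let $\{\psi_i\}$ be an orthonormal Wilson system with windows in $M^1$. One can
remove a negligible set from the index set of each family so that the
remaining functions $\psi_i^s$ form a Riesz sequence for all small $|s|$.
\end{proposition}

\begin{proof}
Let $i$ and $i'$ be the indices $k$ and $k'$ in two families, possibly equal,
with label sets $J$ and $J'$. By \eqref{e:ccr},
\begin{equation}\label{e:gram}
\ip{\psi^s_i}{\psi^s_{i'}}=\sum_{j\in J,\,j'\in J'}
\ee\big(Q_{jj'}+s\chi(Q_{jj'})\big)\,p^s_{jj'}(A_jk-A_{j'}k'),
\end{equation}
where
\[
Q_{jj'}=q_j(k)-q_{j'}(k')+\tfrac12(A_jk)^T\theta A_{j'}k',\qquad
p^s_{jj'}(v)=\ip{\rho(L_sv)g_j}{g_{j'}}.
\]
We call $A_jk-A_{j'}k'$ the \emph{offset} of the term $(j,j')$. Because the
windows are in $M^1$, we have $p^s_{jj'}\to p^0_{jj'}$ in $\ell^1(\ZZ^{2d})$ as
$s\to0$. Fix $R>0$ such that for all small $|s|$
\begin{equation}\label{e:tail}
\sum_{j,j'}\sum_{|v|>R}|p^s_{jj'}(v)|\le\tfrac14 ,
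\end{equation}
where $j,j'$ run over the labels of all families.

Call $(i,i')$ a \emph{close pair} if some offset has length at most $R$. Such a
pair has at least one \emph{type}. A type consists of the two families, a term
$(j_0,j_0')$, and the value $v_0$ of its offset, with $|v_0|\le R$. There are
finitely many types. For a given type, $k'=\phi(k)$ with the affine map
$\phi(k)=A_{j_0'}^{-1}(A_{j_0}k-v_0)$ of $\QQ^{2d}$. In particular, each $i$
belongs to boundedly many close pairs.

Fix a type, and let $B$ be the set of all $k$ which occur in a pair of this
type. After the substitution $k'=\phi(k)$, each $Q_{jj'}$ is a polynomial in
$k$ and each offset is an affine function of $k$. Call a term \emph{fixed} if
its offset is constant, and \emph{moving} otherwise. Let $\delta=1$ if the two
families coincide and $\phi$ is the identity, and $\delta=0$ otherwise. Let
$T(k)$ be the sum of the fixed terms at $s=0$, minus $\delta$. We regard
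$-\delta$ as one more term, with polynomial $0$, and apply Lemma~\ref{l:exp}
to $T$. From the first family we remove the following indices $k\in B$:
\begin{enumerate}
\item[(1)] those with $\phi(k)=k$, unless $\phi$ is the identity;
\item[(2)] those for which a moving term has an offset of length at most $R$;
\item[(3)] those which lie in a coset of kind (b).
\end{enumerate}
The sets (1) and (2) lie in finitely many proper affine subspaces. To treat
(3), let $k\in B$ be outside (1). Then $\delta=\delta_{ii'}$, so by
orthonormality $-T(k)$ is the sum of the moving terms at $s=0$. The
$p^0_{jj'}$ vanish at infinity. Hence for every $\eta>0$ we have
$|T(k)|\le\eta$ for all $k\in B$ outside finitely many proper affine
subspaces. By (b), the set (3) is negligible. We make these removals for all
types.

Let $(i,i')$ be a close pair of remaining indices, and fix one of its types.
Then $k$ lies in a coset of kind (a). Let $a_l\,\ee(Q_l(k))$ be the terms of
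one class. Since $\chi(\ZZ)=\{0\}$, we have
$\chi(Q_l(k))=\chi(Q_{l_0}(k))+\kappa_l$, where $l_0$ is a member of the class
and the $\kappa_l$ are constant on the coset. As the class sums to zero,
\[
\Big|\sum_la_l\,\ee\big(Q_l(k)+s\chi(Q_l(k))\big)\Big|
=\Big|\sum_la_l\,\ee(Q_l(k))\big(\ee(s\kappa_l)-1\big)\Big|
\le2\pi|s|\sum_l|a_l\kappa_l| .
\]
There are finitely many types, cosets, and classes, and
$p^s_{jj'}\to p^0_{jj'}$. Thus the fixed terms in \eqref{e:gram} add up to
$\delta_{ii'}+o(1)$ as $s\to0$, uniformly over all remaining close pairs.

All other terms in the Gram matrix of the remaining functions have offsets of
length greater than $R$. For given $i$, $j$, and $j'$, the offset determines
$k'$. By \eqref{e:tail}, therefore,
\[
\sup_i\sum_{i'}\big|\ip{\psi^s_i}{\psi^s_{i'}}-\delta_{ii'}\big|
\le\tfrac14+o(1),
\]
where $i,i'$ run over the remaining indices. By Schur's test the Gram matrix
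is within $\frac12$ of the identity for small $|s|$.
\end{proof}

This leads to the second main result.

\begin{theorem}\label{t:no}
Suppose that $\Lambda\subset\RR^{2d}$ carries a balanced Wilson basis with
windows in $M^1(\RR^d)$. Then
\begin{equation}\label{e:trace}
\tr(\theta^{-1}w)=0\quad\mbox{and}\quad\tr\big((\theta^{-1}w)^2\big)\le0
\qquad\mbox{for all }w\in W(\Lambda),
\end{equation}
and
\[
r(\Lambda)\le d(d-1).
\]
In particular, for $d\ge2$ and any $v>0$, almost no lattice of volume $v$
carries such a basis.
\end{theorem}

\begin{proof}
Let $w=\chi(\theta)$ and $X=\theta^{-1}w$. By Lemma~\ref{l:dens}(ii),
$\#\Ind_n/\#F_n\to|\det L|$. The removal in Proposition~\ref{p:def} changes
$\#\Ind_n$ by $o(\#F_n)$ and leaves the system balanced. Applying
Lemma~\ref{l:dens}(i) to the deformed system, we obtain
$|\det L|\le|\det L_s|$ for all small $s$ of either sign. That is,
\[
0\le\log\det(1+sX)=s\tr X-\tfrac12s^2\tr(X^2)+O(s^3),
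\]
which proves \eqref{e:trace}.

The skew-symmetric matrices $H$ which commute with $\mathcal{J}$ form a space
of dimension $d^2$. For $w=L^THL$, the matrix $\theta^{-1}w$ is similar to the
symmetric matrix $\mathcal{J}^{-1}H$. So $\tr((\theta^{-1}w)^2)>0$ unless
$H=0$. By \eqref{e:trace}, $W(\Lambda)$ meets this $d^2$-dimensional space of
matrices $w$ only in $0$. Hence $r(\Lambda)\le d(2d-1)-d^2=d(d-1)$.

By \eqref{e:theta}, the matrices $\theta$ with $r\le d(d-1)$ lie in countably
many affine subspaces of dimension at most $d^2-d$. The map $L\mapsto\theta$
is a submersion from $\{|\det L|=v\}$ to the hypersurface
$\{\det\theta=v^2\}$. This hypersurface has dimension $2d^2-d-1$, which
exceeds $d^2-d$ for $d\ge2$. The last claim follows.
\end{proof}

Next we show that the bound is attained, and that one window is enough for
this.

\begin{definition}
A lattice in $\RR^{2d}$ is \emph{triangular} if it has a basis
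$a_1,b_1,\dots,a_d,b_d$ with
\[
\sigma(b_i,a_i)=\tfrac12\quad\mbox{for all }i,\qquad
\sigma(b_l,a_i)=\sigma(b_l,b_i)=0\quad\mbox{for }i<l.
\]
No condition is imposed on the $d(d-1)$ numbers $\sigma(a_l,a_i)$ and
$\sigma(a_l,b_i)$ with $i<l$.
\end{definition}

\begin{theorem}\label{t:tri}
Triangular lattices exist for all values of these $d(d-1)$ numbers. Each has
volume $2^{-d}$ and carries a Wilson basis which satisfies \eqref{e:sphere},
has at most $2^d$ atoms per function, and uses only scalar multiples of one
Schwartz window. In particular, the bound in Theorem~\ref{t:no} is sharp for
every $d$.
\end{theorem}

\begin{proof}
Write $\RR^{2d}$ as the sum of the $d$ planes $(x_i,\xi_i)$. Let $b_l$ be the
vector $(0,1)$ in the $l$th plane. Let $a_l$ have the component $(\frac12,0)$
in the $l$th plane, a component $u_{il}=(x_{il},\xi_{il})$ in the $i$th plane
for $i<l$, and no other components. These vectors generate a triangular
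lattice of volume $2^{-d}$, and for $i<l$
\[
\sigma(a_l,b_i)=-x_{il},\qquad
\sigma(a_l,a_i)=\tfrac12\xi_{il}+\sum_{h<i}\sigma(u_{hl},u_{hi}).
\]
By induction on $i$, the $u_{il}$ can be chosen to give any prescribed values.
It therefore suffices to treat these lattices.

With $\psi_{m,n}$ and $g$ from \eqref{e:djj}, consider
\[
\Psi_{m,n}=\bigotimes_{i=1}^d\rho\Big(\sum_{l>i}m_lu_{il}\Big)\psi_{m_i,n_i}.
\]
When the pairs $(m_l,n_l)$ with $l>i$ are fixed, the $i$th factor runs through
an orthonormal basis for $L^2(\RR)$. By downward induction on $i$, the
$\Psi_{m,n}$ form an orthonormal basis for $L^2(\RR^d)$. By \eqref{e:ccr},
$\Psi_{m,n}$ is a combination, with quadratic phases, of the shifts of
$g\otimes\dots\otimes g$ to the points $\sum_i(m_ia_i\pm n_ib_i)$. Sorting the
indices by the set of $i$ with $n_i=0$ gives finitely many Wilson families.
Condition \eqref{e:sphere} holds for the Euclidean norm of the coordinates.
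Finally, $r(\Lambda)=d(d-1)$ if the free numbers are linearly independent
modulo $\QQ$.
\end{proof}

As soon as one of the free numbers is irrational, the lattice is not
symplectic, since its Gram matrix also has the entry $\frac12$.

\section{Wilson bases for arbitrary lattices -- the low-dimensional case}\label{s:low}

For signals and images the results above combine to a complete
classification. Two lattices are \emph{commensurable} if they have the same
rational span.

\begin{theorem}\label{t:low}
Let $d\in\{1,2\}$, and let $\Lambda$ be a lattice in $\RR^{2d}$. The following
statements are equivalent.
\begin{enumerate}
\item[\rm (i)] $\Lambda$ carries a balanced Wilson basis with windows in $M^1$.
\item[\rm (ii)] $\vol(\Lambda)$ is rational, and there is a non-zero
$u\in\Lambda$ with $\sigma(u,\Lambda)\subset\QQ$.
\item[\rm (iii)] $\Lambda$ is commensurable with a triangular lattice.
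\item[\rm (iv)] $\Lambda$ carries a balanced Wilson basis with Schwartz windows
and at most $2^d$ atoms per function.
\end{enumerate}
For $d=1$, condition {\rm (ii)} just says that $\vol(\Lambda)$ is rational. The
implication {\rm (iii)} $\Rightarrow$ {\rm (iv)} holds in every dimension.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): For $d=1$ we have
$\sigma(\Lambda,\Lambda)=\vol(\Lambda)\ZZ$, and Theorem~\ref{t:no} gives
$r(\Lambda)=0$. Let $d=2$. The Pfaffian
$\Pf w=w_{12}w_{34}-w_{13}w_{24}+w_{14}w_{23}$ is a rational quadratic form
with $(\Pf w)^2=\det w$. Let $B$ be the symmetric bilinear form with
$B(w,w)=\Pf w$. Differentiating $\log\det(\theta+sw)$ at $s=0$ gives
$\tr(\theta^{-1}w)=4B(\theta,w)/\Pf\theta$. Hence \eqref{e:theta} and
\eqref{e:trace} yield
\[
B(\theta_0,\theta_l)+\sum_{i=1}^r\omega_iB(\theta_i,\theta_l)=0,\qquad1\le l\le r.
\]
The numbers $1,\omega_1,\dots,\omega_r$ are linearly independent over $\QQ$.
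So $B(\theta_i,\theta_l)=0$ for $0\le i\le r$ and $1\le l\le r$. Therefore
$\vol(\Lambda)=|\Pf\theta|=|\Pf\theta_0|$ is rational.

For $l\ge1$ we have $\Pf\theta_l=0$, so $\theta_l=\alpha_l\wedge\beta_l$ with
rational covectors $\alpha_l,\beta_l$. By Theorem~\ref{t:no}, $r\le2$. If
$r=2$, then $B(\theta_1,\theta_2)=0$ means that
$\alpha_1\wedge\beta_1\wedge\alpha_2\wedge\beta_2=0$. In every case these
covectors span a proper subspace, so they vanish on some non-zero $k\in\ZZ^4$.
Then $k^T\theta=k^T\theta_0$ is rational, and we take $u=Lk$.

(ii) $\Rightarrow$ (iii): For $d=1$ it suffices to multiply one basis vector by
a rational number. For $d=2$ put $b_2=u$. Then $\sigma(b_2,\cdot)$ is a
non-zero $\QQ$-valued functional on $\QQ\Lambda$. Choose $a_2\in\QQ\Lambda$
with $\sigma(b_2,a_2)=\frac12$, and complete $b_2$ to a basis $a_1,b_1,b_2$ of
the kernel. These four vectors generate a lattice commensurable with
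$\Lambda$. Its volume $\frac12|\sigma(b_1,a_1)|$ is therefore rational and
non-zero. Multiplying $b_1$ by a rational number, we achieve
$\sigma(b_1,a_1)=\frac12$.

(iii) $\Rightarrow$ (iv): Let $\Lambda_0=L_0\ZZ^{2d}$ be triangular with
$N\Lambda_0\subset\Lambda$, and take the basis from Theorem~\ref{t:tri}. Split
each index set into the cosets $k=k_0+Nk'$. If $A_j^0$ is the linear part of
$A_j$, then \eqref{e:ccr} shows that $\rho(L_0A_jk)g_j$ equals
\[
\rho(NL_0A_j^0k')\,\big(\rho(L_0A_jk_0)g_j\big)
\]
up to a phase which is linear in $k'$. Here $NL_0A_j^0k'\in\Lambda$. So the
same functions form a Wilson basis for $\Lambda$, with finitely many Schwartz
windows. The centers of the atoms have moved by bounded amounts, so
\eqref{e:sphere} is preserved.

(iv) $\Rightarrow$ (i) is clear.
\end{proof}

We close this section with two lattices of volume $\frac14$ in $\RR^4$, written
in the coordinates $(x_1,x_2,\xi_1,\xi_2)$. Let $\alpha$ be irrational. The
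lattice generated by
\[
(\tfrac12,0,0,0),\qquad(0,0,1,0),\qquad(\alpha,\tfrac12,0,0),\qquad(0,0,0,1)
\]
is triangular and not symplectic. By Theorem~\ref{t:tri} it carries a balanced
Wilson basis with a single Schwartz window. On the other hand, the rectangular
lattice
\[
\alpha\ZZ\times\tfrac1{4\alpha}\ZZ\times\ZZ\times\ZZ
\]
contains no vector $u$ as in Theorem~\ref{t:low}(ii). Although it has the
classical redundancy $4$, it carries no balanced Wilson basis with windows in
$M^1$, however many windows and atoms are used. By Theorem~\ref{t:all} it does
carry an unbalanced one with Schwartz windows.

\section{Conclusion}\label{s:conc}

Orthonormal Wilson bases with Schwartz windows exist on every time-frequency
lattice. Those which keep the balanced geometry of the classical construction
are rare. Up to symplectic maps, the lattices of volume $2^{-d}$ depend on
$2d^2-d-1$ parameters, and those with a well-localized balanced Wilson basis
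depend on exactly $d^2-d$. For $d=1$ the two numbers agree, in accordance with
\cite{KS05}. For $d=2$ they are $5$ and $2$. A search for optimal lattices for
Wilson-type transforms of images must therefore either stay within the class
described in Theorem~\ref{t:low} or give up balanced matchings.

Three questions are not settled here. The number of windows in
Theorem~\ref{t:all} depends on the lattice, and we do not know whether one
window suffices for all lattices of small volume. Theorem~\ref{t:no} is proved
for the affine matchings and polynomial phases of Definition~\ref{d:wilson},
and we do not know whether it persists for arbitrary bounded coefficients.
Finally, for $d\ge3$ we have found the dimension of the set of lattices with a
balanced Wilson basis, but not the set itself.

\begin{thebibliography}{99}

\bibitem{AB21}
{\sc E.~Ackelsberg and V.~Bergelson},
{\em Multiple recurrence and popular differences for polynomial patterns in
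rings of integers}, arXiv:2107.07626.

\bibitem{BO18}
{\sc D.G. Bhimani and K.A. Okoudjou},
{\em Bimodal Wilson systems in $L^2(\RR)$}, arXiv:1812.08020.

\bibitem{BW92}
{\sc J.~Block and S.~Weinberger},
{\em Aperiodic tilings, positive scalar curvature, and amenability of spaces},
J. Amer. Math. Soc., 5 (1992), pp.~907--918.

\bibitem{BJLO17}
{\sc M.~Bownik, M.S. Jakobsen, J.~Lemvig, and K.A. Okoudjou},
{\em On Wilson bases in $L^2(\RR^d)$},
SIAM J. Math. Anal., 49 (2017), pp.~3999--4023.

\bibitem{CP26}
{\sc A.~Caragea and G.~Pfander},
{\em Schwartz-class Gabor windows and the Balian--Low classification},
arXiv:2609.06255.

\bibitem{CM91}
{\sc R.R. Coifman and Y.~Meyer},
{\em Remarques sur l'analyse de Fourier \`a fen\^etre},
C. R. Acad. Sci. Paris S\'er. I Math., 312 (1991), pp.~259--261.

\bibitem{DJJ91}
{\sc I.~Daubechies, S.~Jaffard, and J.L. Journ\'e},
{\em A simple Wilson orthonormal basis with exponential decay},
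SIAM J. Math. Anal., 22 (1991), pp.~554--572.

\bibitem{DLT26}
{\sc J.~de Dios Pont, L.~Liehr, and M.A. Taylor},
{\em On the existence problem of regular Gabor frames}, arXiv:2606.26052.

\bibitem{Deh03}
{\sc M.~Dehn},
{\em \"Uber Zerlegung von Rechtecken in Rechtecke},
Math. Ann., 57 (1903), pp.~314--332.

\bibitem{ETV24}
{\sc U.~Enstad, H.~Thiel, and E.~Vilalta},
{\em Criteria for the existence of Schwartz Gabor frames over rational
lattices}, arXiv:2408.03423.

\bibitem{FK04}
{\sc H.G. Feichtinger and N.~Kaiblinger},
{\em Varying the time-frequency lattice of Gabor frames},
Trans. Amer. Math. Soc., 356 (2004), pp.~2001--2023.

\bibitem{GL24}
{\sc M.~Gjertsen and F.~Luef},
{\em On the structure of multivariate Gabor systems and a result on Gaussian
Gabor frames}, arXiv:2405.18125.

\bibitem{Gro01}
{\sc K.~Gr\"ochenig},
{\em Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

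\bibitem{GK18}
{\sc K.~Gr\"ochenig and S.~Koppensteiner},
{\em Gabor frames: Characterizations and coarse structure}, arXiv:1803.05271.

\bibitem{KS05}
{\sc G.~Kutyniok and T.~Strohmer},
{\em Wilson bases for general time-frequency lattices},
SIAM J. Math. Anal., 37 (2005), pp.~685--711.

\bibitem{Lan67}
{\sc H.J. Landau},
{\em Necessary density conditions for sampling and interpolation of certain
entire functions}, Acta Math., 117 (1967), pp.~37--52.

\bibitem{Wey16}
{\sc H.~Weyl},
{\em \"Uber die Gleichverteilung von Zahlen mod.\ Eins},
Math. Ann., 77 (1916), pp.~313--352.

\bibitem{Wic93}
{\sc M.V. Wickerhauser},
{\em Smooth localized orthonormal bases},
C. R. Acad. Sci. Paris S\'er. I Math., 316 (1993), pp.~423--427.

\bibitem{Woj08}
{\sc P.~Wojdy{\l}{\l}o},
{\em Characterization of Wilson systems for general lattices},
Int. J. Wavelets Multiresolut. Inf. Process., 6 (2008), pp.~305--314.

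\bibitem{Woj11}
{\sc P.~Wojdy{\l}{\l}o},
{\em Wilson system for triple redundancy},
Int. J. Wavelets Multiresolut. Inf. Process., 9 (2011), pp.~151--167.

\end{thebibliography}
\end{document}
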